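\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Find Long Cycles of Specified Length in 4-Connected Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We refine the Tutte path method so that it controls exactly how many vertices a path misses. We use it to show the following:
\begin{itemize}
\item There is a constant $c>0$ such that every $4$-connected planar graph on $n$ vertices has a cycle of length $k$ for every integer $k$ with $n-n^c\le k\le n$.
\item The conjecture of Chen, Fan and Yu, that these graphs have cycles of all lengths from $n-25$ to $n$, has at most finitely many exceptions.
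\end{itemize}
The range known before was $n-7\le k\le n$. The results are a step towards the pancyclicity conjectures of Bondy and Malkevitch.
\end{abstract}

\section{Introduction}

Given a $4$-connected planar graph on $n$ vertices, Tutte's theorem~\cite{Tutte} provides a cycle of length $n$, and one would like to know which other lengths must occur. The conjectures of Bondy~\cite{Bondy} and Malkevitch~\cite{Malkevitch} suggest that only the length $4$ can be absent. So far only a bounded number of specified lengths are known to occur in every such graph: the lengths $3,5,6$, the lengths $\lfloor n/2\rfloor,\dots,\lceil n/2\rceil+3$ found by Lo~\cite{Lo}, and the lengths $n-7,\dots,n$. Our main goal is to extend the last interval to one of polynomial size.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that every $4$-connected planar graph on $n$ vertices has a cycle of length $k$ for every integer $k$ with $n-n^c\le k\le n$.
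\end{theorem}

Chen, Fan and Yu~\cite{CFY} conjectured that all lengths $k\ge3$ from $n-25$ to $n$ occur. For large graphs this follows, with any constant in place of $25$.

\begin{corollary}
For every $j\in\mathbb N$, all but finitely many $4$-connected planar graphs have a cycle missing exactly $j$ vertices.
\end{corollary}

Our constant is small: the proof gives $c=1/5000$ for large $n$. The conjectures of Bondy and Malkevitch remain open, and so does that of Chen, Fan and Yu for small graphs.

We build on the induction of Tutte~\cite{Tutte} and Thomassen~\cite{Thomassen}. There a path runs along a part of the outer cycle, which we call a row, up to a vertex $t$ that might otherwise be missed. It then continues in the rest of the graph, and the vertices left in between are collected by detours from the row. Omitting $t$ shortens the path by one, but creates a second place where vertices might be missed. We show that two rows later either this place has disappeared, or the problem has split into independent parts, one of which can correct the error made in the other. Hence omitting one more vertex uses up only a neighborhood of bounded radius of the current row. This is Lemma~\ref{lem:key}, and Section~\ref{sec:paths} contains its proof and its first consequences.

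In Section~\ref{sec:cycles} we review earlier work and show that the step can be repeated polynomially often. The obstacles are large faces and vertices of large degree, since near them a single row can use up most of the graph. The proof is self-contained apart from elementary facts about plane graphs.

\section{Notation}

Graphs are finite and simple. We often identify a path with its vertex set, and write $aPb$ for the subpath of $P$ between $a$ and $b$. A \emph{neighbor} of a vertex set $X$ is a vertex outside $X$ adjacent to a vertex of $X$. The set $X$ is \emph{connected} if it induces a connected graph. For vertex weights $\nu$, we write $\nu(H)$ for the total weight of the vertices of $H$.

A vertex of a connected plane graph $D$ is \emph{outer} if it lies on the outer face, and \emph{inner} otherwise. The \emph{radial graph} $\Gamma(D)$ has the vertices and the inner faces of $D$ as its \emph{nodes}, and joins each inner face to the vertices on it. We draw it in the plane in the usual way, so that two of its paths can meet only in nodes. \emph{Distance always means distance in the radial graph.} Thus two vertices on a common inner face have distance $2$.

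An integer $j\ge2$ is fixed throughout, and $\rho:=16j$. The constants in $O(\cdot)$ are absolute. Let $D$ be a graph with two specified vertices $x,y$. The \emph{deficiency} of an $x$--$y$ path is the number of vertices of $D$ that it misses. We denote by $w(D)$ the largest integer $w$ such that all deficiencies $0,1,\dots,w$ occur, and set $w(D):=\infty$ if all of $0,1,\dots,j$ occur. Accordingly, an assertion that certain deficiencies occur is meant only for the values that are at most $j$.

\section{Find Paths of Specified Deficiency}\label{sec:paths}

In Section~\ref{sec:rows} we describe how the removal of a row splits a path problem into smaller ones. This decomposition is due to Tutte~\cite{Tutte} and Thomassen~\cite{Thomassen}, see also~\cite{ThomasYu}. We give the details because we need it for paths that are not spanning. Section~\ref{sec:succ} records that the decomposition is local, and states the main lemma. We prove that lemma in Section~\ref{sec:key} and iterate it in Section~\ref{sec:sweeps}.

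\subsection{A Row-by-Row Approach}\label{sec:rows}

\subsubsection{Patches and Rows}

A \emph{chain} is a connected plane graph $D$ with outer vertices $x,y$, its \emph{ends}, such that every vertex lies on an $x$--$y$ path and
\begin{equation}\label{eq:I}
\text{every nonempty set of inner vertices has at least four neighbors.}\tag{I}
\end{equation}
We allow a single vertex $x=y$. The outer boundary of a chain consists of two $x$--$y$ paths, its \emph{sides}, whose common vertices are the ends and the cut vertices. The blocks are chains that follow one another from $x$ to $y$. We call a block \emph{proper} if it is $2$-connected. Paths can be chosen independently in the blocks, and their deficiencies add.

A \emph{flap} is a nonempty connected set $X\subseteq V(D)-\{x,y\}$ with exactly two neighbors such that $D-X$ contains an $x$--$y$ path.

\begin{observation}\label{obs:flap}
Let $X$ be a flap of a chain $D$, with neighbors $c,d$. Then $X$ meets exactly one side, $c$ and $d$ lie on this side, and $D-X$ is connected. The graph $D_X:=D[X\cup\{c,d\}]-cd$ is a chain with ends $c,d$. Its inner faces are faces of $D$, and its flaps are flaps of $D$. One side of $D_X$ lies on the outer face of $D$, and the other on an inner face, which we call the face \emph{behind} $X$.
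\end{observation}
\begin{proof}
By~\eqref{eq:I}, $X$ contains an outer vertex. A connected set meeting both sides separates $x$ from $y$. So $X$ meets just one side, which enters and leaves $X$ through $c$ and $d$. Each component of $D-X$ contains $c$ or $d$, and these vertices are joined to $x$ and $y$ along that side. Hence $D-X$ is connected. An inner face of $D_X$ contains no vertex of $D$ by~\eqref{eq:I}, and it does not contain the edge $cd$ because $X$ is connected. The other assertions follow.
\end{proof}

A chain is \emph{tame} if some outer vertex lies in all of its flaps. A \emph{patch} is a $2$-connected tame chain. The proper blocks of a tame chain are patches. A \emph{row} of a patch is a subpath of the outer cycle that starts at one end, avoids the other end, and whose last vertex $t$ lies in all flaps. In a patch without flaps a single end is a row. Note that every vertex other than $t$ and the ends has degree at least $3$, as it would otherwise form a flap.

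Let $t$ be an outer vertex of a chain $D$. Choose an inclusion-minimal set $U\supseteq\{x,y,t\}$ such that every component of $D-U$ is a flap. Replace each of these flaps by a \emph{virtual edge} between its neighbors. If this creates parallel edges, merge them into one virtual edge. The result is a chain, the \emph{reduction of $D$ at $t$}. Each of its flaps contains $t$, since otherwise the flap could be removed from $U$. So the reduction is tame. An inner face that is shortened by a virtual edge keeps its name, and thus the radial graph of the reduction is a subgraph of $\Gamma(D)$.

\begin{lemma}\label{lem:delete}
Let $D$ be a patch with outer cycle $C$. Let $v\notin\{x,y\}$ be a vertex that is next to an end on $C$ and lies in all flaps. Then $D-v$ is a chain, and each of its flaps contains the other neighbor $u$ of $v$ on $C$.
\end{lemma}
\begin{proof}
If some vertex of $D-v$ were on no $x$--$y$ path, then one vertex of $D-v$ would cut off a connected set avoiding $x$ and $y$. This set would be a flap of $D$ avoiding $v$. Condition~\eqref{eq:I} is inherited, so $D-v$ is a chain.

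Suppose that a flap $X$ of $D-v$ avoids $u$. By~\eqref{eq:I} for $D$, it contains a vertex of the path $C-v$. Its two neighbors lie on this path, one on either side of that vertex. A path between them in $D-v-X$ separates $X$ from $v$. So $X$ is a flap of $D$ avoiding $v$, a contradiction.
\end{proof}

\subsubsection{Removing a Row}

Let $D$ be a patch with outer cycle $C$, and let $R$ be a row. We name the ends so that $R$ runs from $x$ to $t$. The path $Q:=C-R$ runs from the vertex $x'$ next to $t$, through $y$, to the vertex $t'$ next to $x$.

The path $R$ has no chord, and $D-R$ is connected. Indeed, otherwise take a chord $ab$, or a component of $D-R$ avoiding $Q$ whose first and last neighbors on $R$ are $a$ and $b$. Then $\{a,b\}$ cuts off a nonempty set avoiding $Q$ and $t$, which yields a flap avoiding $t$.

Let $H$ be the union of all $x'$--$y$ paths in $D-R$. It is a union of blocks of $D-R$, or the single vertex $y$, and each component of $D-R-V(H)$ has exactly one neighbor in $H$. No such component lies inside a cycle of $H$, so $H$ is a chain whose inner faces are faces of $D$. We have $Q\cap H=x'Qt^*$ for a vertex $t^*\in yQt'$.

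One side of $H$ is $x'Qy$. The other side consists of a path from $x'$ to $t^*$, the \emph{upper path}, followed by $t^*Qy$. The components of $D-R-V(H)$ attach to the upper path. Every edge of the upper path lies on an inner face of $D$ that is not a face of $H$, and such a face meets $R$. Hence all vertices of the upper path have distance $2$ from $R$.

A flap $X$ of $H$ that avoids $t^*$ also avoids $Q$. Otherwise its two neighbors lie on $Q$, and a path between them in $H-X$ separates $X$ from $R$. Then $X$ has no further neighbors in $D$, and is a flap of $D$ avoiding $t$. So such a flap meets the upper path and has both neighbors on it.

Call a set $U$ with $V(Q\cap H)\subseteq U\subseteq V(H)$ \emph{admissible} if every component of $H-U$ is a flap of $H$. The components of $D-R-U$ are the \emph{pockets} of $U$. A pocket is either a component of $D-R-V(H)$, with one neighbor in $U$, or a flap of $H$ together with the components attached to it, with two neighbors in $U$. If $t^*\ne t'$, we call the pocket containing $t'$ the \emph{corner pocket}. It does not depend on $U$, its neighbor in $U$ is $t^*$, and no other pocket meets $Q$.

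\begin{lemma}\label{lem:pocket}
Let $U$ be admissible, and let $Z$ be a pocket whose first and last neighbors on $R$ are $a$ and $b$. Then $B_Z:=D[Z\cup aRb]$ is a patch with ends $a,b$, and its inner faces are faces of $D$. The paths $aRb$ of different pockets are edge-disjoint. If $Z$ is the corner pocket, then every flap of $B_Z$ contains the vertex $s\in Z$ that follows $t^*$ on $Q$.
\end{lemma}
\begin{proof}
A nonempty connected subset of $Z$ has at least three neighbors in $D$, as it is not a flap of $D$. It has at least four if it avoids $Q$. Hence it has at least two neighbors in $B_Z$. In particular $a\ne b$. So $aRb$ lies on a cycle through $Z$, and $B_Z$ is $2$-connected.

The graph $D-R-Z$ is connected and contains the outer vertex $y$, so it lies outside every cycle of $B_Z$. This gives~\eqref{eq:I} for $B_Z$ and the assertion about faces. It also shows that no other pocket is adjacent to an interior vertex of $aRb$ or has the same path $aRb$. The paths are therefore edge-disjoint.

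Let $X$ be a flap of $B_Z$. Each interior vertex of $aRb$ has a neighbor in $Z$. If $X$ met the side $aRb$, both its neighbors would lie on that side, so $X$ would contain $Z$ and would separate $a$ from $b$. Thus $X\subseteq Z$. There are three cases.

If $Z$ has one neighbor in $U$ and avoids $Q$, then $X$ violates~\eqref{eq:I}, so there is no flap.

If $Z$ is the corner pocket, then $X$ is adjacent to $t^*$ and meets $Q$. If $s\notin X$, a path from $t^*$ through $X$ to $Q\cap X$ separates $s$ from $R$. This is impossible, as $B_Z-X$ is connected.

Finally, let $Z$ contain a flap $F$ of $H$ with neighbors $c,d$, and let $g$ be the face behind $F$. By~\eqref{eq:I}, $X$ is adjacent to both $c$ and $d$. A $c$--$d$ path through $X$, together with the boundary path of $g$ that avoids $F$, forms a cycle of $H$ enclosing $g$. Since $B_Z-X$ is connected and meets $R$, it lies outside this cycle. So $X$ contains all vertices of $F$ on $g$, and these are outer vertices of $B_Z$.
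\end{proof}

Let $K$ be the reduction of $H$ at $t^*$. The \emph{row construction} builds an $x$--$y$ path of $D$ as follows.
\begin{enumerate}
\item Choose an $x'$--$y$ path $T$ in $K$, and put $U:=V(K)$.
\item While $T$ contains a virtual edge, let $F$ be its flap, and let $K_F$ be the reduction of $H_F$ at a vertex of $F$ on the upper path. Replace the edge by a path between the ends of $K_F$, and add $V(K_F)$ to $U$.
\item For every pocket $Z$ of $U$, replace the subpath $aRb$ of $R$ by an $a$--$b$ path of $B_Z$. Join the resulting path to $T$ by the edge $tx'$.
\end{enumerate}
Here only the edges created by these reductions count as virtual. Step~2 terminates because the flaps get smaller, and it keeps $U$ admissible by Observation~\ref{obs:flap}. The final path contains $t$, and \emph{its deficiency is the sum of the deficiencies of the chosen paths}.

The \emph{pieces} of $(D,R)$ are the proper blocks of $K$ and of the chains $K_F$, and the patches $B_Z$, that can occur in the construction. The patch $B_Z$ of the corner pocket is the \emph{corner piece}. The proper blocks of $K$ and the corner piece are the \emph{main pieces}; they occur in every run. The other pieces are \emph{minor}. If $t^*\ne y$, then the last block of $K$ is proper and contains $yQt^*$. Apart from this block, no block of $K$ has a flap.

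\begin{lemma}\label{lem:one}
Every patch $D$ satisfies $w(D)\ge1$.
\end{lemma}
\begin{proof}
We use induction on the number of edges. Spanning paths in all pieces give deficiency $0$. If there is a main piece, a path of deficiency $1$ in it gives deficiency $1$. Otherwise $t'=t^*=y$, so $xy$ is an edge of $C$ and $D-xy$ is a tame chain. If $D-xy$ has a proper block, we apply induction to its blocks. If not, $D$ is a cycle and hence a triangle, and the path $xy$ has deficiency $1$.
\end{proof}

It follows that $w(D)$ is at least the sum of $w$ over the main pieces. In particular, if $w(D)<\infty$, then $K$ has fewer than $j$ proper blocks, and each of them has finite $w$.

A large patch need not have large $w$. Take a ladder whose first rung is $xy$, and add a vertex $t$ adjacent to both ends of the last rung. The deficiencies are $0,1,3,5,\dots$, so $w=1$. In this example all vertices are close to both rows. We will therefore count only vertices that are far from the row.

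\subsection{Successors and Weights}\label{sec:succ}

Let $D,D'$ be patches with rows $R,R'$. We call $(D',R')$ an \emph{$r$-successor} of $(D,R)$ if $D'$ has fewer edges than $D$, $\Gamma(D')$ is a subgraph of $\Gamma(D)$, and
\begin{itemize}
\item[(S1)] every vertex of $R'$, and every outer vertex of $D'$ that is inner in $D$, has distance at most $r$ from $R$ in $D$;
\item[(S2)] no vertex of $D'$ is farther from the outer cycle in $D'$ than it is in $D$.
\end{itemize}
A $4$-successor of a $4$-successor is an $8$-successor.

\begin{lemma}\label{lem:local}
With suitable rows, the following patches are $4$-successors of $(D,R)$:
\begin{itemize}
\item[(a)] the pieces used in a run of the row construction;
\item[(b)] the proper blocks of $D-v$, where $v$ is as in Lemma~\ref{lem:delete} and lies on $R$ or next to $x$ on $C$;
\item[(c)] the proper blocks of $D_X$, where $X$ is a flap.
\end{itemize}
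In (a) and (b) the patches cover all vertices at distance more than $4$ from $R$, and in (c) they cover all such vertices of $X$.
\end{lemma}
\begin{proof}
All these patches arise from $D$ by passing to the part bounded by a cycle and by replacing flaps by edges. Both operations respect (S2).

(a) Let $N$ be the union of $R$ and the upper path. It contains the neighbors of all pockets and replaced flaps, and the cut vertices of $K$ and of all $K_F$. So an inner face of $D$ avoiding $N$ is an unchanged inner face of a piece used, and a vertex outside $N$ lies in at most one piece used. A vertex at distance more than $4$ from $R$ therefore lies in one piece together with all its inner faces.

It remains to choose the rows. For the last block of $K$, if $t^*\neq y$, take its part of the reduced upper path. For any other block of $K$ take its first end. For the corner piece take the outer path from $b$ to $s$ avoiding $x$. Its interior vertices are inner in $D$, and $s$ is adjacent to $t^*$. In a minor piece all outer vertices are within distance $4$ of $R$, and any row will do.

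(b) Only the faces at $v$ are lost. Their boundaries contain a new outer path from $u$ to an end of $D$, which passes through all cut vertices of $D-v$. Choose the rows on this path.

(c) The row $R$ enters $X$ through a neighbor of $X$, so it meets the face behind $X$. This face contains the new outer vertices and the ends of all blocks of $D_X$. A block with a flap has a subpath of $R$ as a row. In any other block take an end.
\end{proof}

Let $\nu$ be nonnegative real weights on the vertices. We call a patch $E$ \emph{rich} if $w(E)\ge\nu(E)+\frac12$.

\begin{lemma}\label{lem:add}
Let $\nu$ vanish within distance $4$ of $R$.
\begin{itemize}
\item[(a)] Let $\nu_0$ be the weight outside the main pieces. Put $w_0:=\lceil\nu_0+\frac12\rceil$ if $\nu_0>0$, and $w_0:=0$ otherwise. If all minor pieces are rich, then every choice of paths in the main pieces can be completed by the row construction with any additional deficiency $0,\dots,w_0$.
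\item[(b)] Suppose that $x'\ne y$, that there is a corner piece $B$, and that all $4$-successors are rich. Then every path between the ends of $B$ extends, without further edges of $B$, to $x$--$y$ paths with any additional deficiency $0,\dots,\lceil\nu(D)-\nu(B)+\frac12\rceil$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $0\le i\le w_0$. Treat the minor pieces in the order in which they appear. In each piece $E$ choose the deficiency $w(E)$ or the amount still needed to reach $i$, whichever is smaller. Suppose that $i$ is not reached. Then $\nu_0>0$, and every minor piece $E$ of the run has contributed $w(E)$. By Lemma~\ref{lem:local} the total is an integer that is at least $\nu_0+\frac12$, and hence at least $i$, a contradiction.

(b) If $K$ has a proper block, this follows from (a). Otherwise $t^*=y$, and the only neighbors of $X:=V(D)-V(B)-y$ are $y$ and the end $b\neq x$ of $B$. Every component of $X$ is a flap and thus contains $t$, so $X$ is a flap. It contains $x'$, which has degree at least $3$. Hence $D_X$ has a proper block, and $w(D_X)\ge\nu(X)+\frac12$ by Lemma~\ref{lem:local}(c). Since $\nu(y)=0$, the $b$--$y$ paths of $D_X$ give the extensions.
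\end{proof}

Our main lemma gains one half over the inequality that it assumes.

\begin{lemma}\label{lem:key}
Let $D$ be a patch with a row $R$, and let $\nu$ vanish within distance $8$ of $R$. If every $8$-successor of $(D,R)$ is rich, then $w(D)\ge\nu(D)+1$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We use induction on the number of edges. Call a patch $E$ \emph{good} if $w(E)\ge\nu(E)+1$. We first note the following.
\begin{itemize}
\item[($*$)] Let $E$ be $D$ or a $4$-successor of $(D,R)$. If $E$ has a vertex $v$ as in Lemma~\ref{lem:local}(b), then $E$ is good. In particular, $E$ is good if it has no flap.
\end{itemize}
Indeed, the proper blocks of $E-v$ are rich and carry all the weight of $E$. Every path in $E-v$ misses $v$ in addition, and deficiency $0$ occurs by Lemma~\ref{lem:one}.

\medskip\noindent\emph{Flaps with at least two vertices.}
Suppose that $D$ has such a flap, and let $X$ be a maximal one. A vertex of $X-t$ has degree at least $3$, so $D_X$ has a proper block and $w(D_X)\ge\nu(X)+\frac12$.

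Contract $X$ to a vertex $\ell$ of weight $0$. A flap of $D/X$ avoiding $\ell$ would be a flap of $D$ avoiding $t$, or would form a larger flap with $X$. So $D/X$ is a patch, and $R$ becomes a row ending at $\ell$. Its pieces avoid $\ell$ and are $4$-successors of $(D,R)$. The paths given by the row construction pass through $\ell$, which has degree $2$. So each of them can be combined with any path between the ends of $D_X$.

If $\nu(D-X)>0$, Lemma~\ref{lem:add}(a) shows that these paths of $D/X$ realize all deficiencies up to $\lceil\nu(D-X)+\frac12\rceil$, and $D$ is good. Otherwise $\nu(X)=\nu(D)$, and we use $w(D)\ge w(D_X)$. If $D_X$ has two proper blocks, then $D$ is good. So let $E$ be its only proper block. If $E$ has no flap, it is good by ($*$). If it has a flap, it has a row contained in $R$. Then its $8$-successors are $8$-successors of $(D,R)$, and $E$ is good by induction. In both cases $D$ is good.

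\medskip\noindent\emph{Further reductions.}
We may now assume that $\{t\}$ is the only flap. Let $p\in R$ and $q:=x'$ be the two neighbors of $t$. By ($*$) we may assume that $p\ne x$ and $q\ne y$. Then $t'\ne y$, since otherwise the component of $D-\{x,y\}$ containing $p,t,q$ would be a flap.

If there is a corner piece, then $D$ is good by Lemma~\ref{lem:add}(b). So we may assume that $t^*=t'$. If $t'$ is next to $y$ on $C$, then the last block of $K$ is good by ($*$) with $v=t'$, and $D$ is good by Lemma~\ref{lem:add}(a). So we may assume that $t'$ is not next to $y$.

\medskip\noindent\emph{Omitting $t$.}
Let $D^\circ$ be obtained from $D$ by deleting $t$ and adding the edge $pq$ if it is absent. This is a patch without flaps, because a flap of $D^\circ$ would give a flap of $D$ other than $\{t\}$. A path of deficiency $i$ in $D^\circ$ gives a path in $D$ of deficiency $i$ if it uses $pq$, and of deficiency $i+1$ if it does not.

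Apply the row construction to $D^\circ$ with the row $R^\circ:=R-\{p,t\}$. Denote its chains from $p$ to $y$ by $H^\circ$ and $K^\circ$. The pieces are $4$-successors of $(D,R)$. There is no corner pocket, because $t'$ lies on a $q$--$y$ path in $D-R$. So the last block $E$ of $K^\circ$ is proper and contains $t'$. The inner face of $D^\circ$ at $pq$ avoids $R^\circ$, since otherwise $q$ and a vertex of $R^\circ$ would cut off a flap containing $p$. Hence $pq$ lies on a cycle of $H^\circ$.

We claim that one of the following holds.
\begin{itemize}
\item[(A)] All deficiencies $0,\dots,\lceil\nu(D)\rceil$ are realized in $D^\circ$ by paths avoiding the edge $pq$.
\item[(B)] There is a rich patch $E_1$ such that every path between its ends yields $x$--$y$ paths of $D^\circ$ with any additional deficiency $0,\dots,w_1$, where $w_1:=\lceil\nu(D)-\nu(E_1)+\frac12\rceil$. Whether these paths use $pq$ depends only on the path in $E_1$.
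\end{itemize}
In each of the cases below, Lemma~\ref{lem:add}(a) accounts for the weight outside $K^\circ$.

If $pq$ is a bridge of $K^\circ$, it has been merged into a virtual edge. Then Step~2 always replaces it, and (A) holds. If $pq$ lies in a proper block other than $E$, then (B) holds with this block as $E_1$, because $E$ is rich.

Otherwise $K^\circ=E$, and we apply the row construction once more, to $E$ and its row from $p$ to $t'$. The pieces are $8$-successors of $(D,R)$, and $pq$ is the outer edge at $p$ that is not on the row. If there is no corner pocket, the construction never uses $pq$, and (A) holds. If there is one, then $pq$ is an edge of the corner piece. Since $t'$ is not next to $y$, Lemma~\ref{lem:add}(b) applies to $E$, and (B) holds with the corner piece as $E_1$. This proves the claim.

In case (A), the deficiencies $1,\dots,\lceil\nu(D)\rceil+1$ occur in $D$. In case (B), for every $i$ with $0\le i\le w(E_1)$ there is $\varepsilon_i\in\{0,1\}$ such that the deficiencies
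\[
i+\varepsilon_i,\ i+\varepsilon_i+1,\ \dots,\ i+\varepsilon_i+w_1
\]
occur in $D$. As $w_1\ge1$, these intervals cover $1,\dots,w(E_1)+w_1$, and $w(E_1)+w_1\ge\nu(D)+1$. In both cases deficiency $0$ occurs by Lemma~\ref{lem:one}, so $D$ is good. \qed

\subsection{Sweeping a Patch}\label{sec:sweeps}

\begin{lemma}\label{lem:radius}
If $D$ is a patch with $w(D)<\infty$, then every node of $\Gamma(D)$ is within distance $\rho$ of every row.
\end{lemma}
\begin{proof}
It suffices to show that $w(D)\ge d/16+\frac12$ whenever a vertex $v$ has distance $d$ from a row. For $d\le8$ this is Lemma~\ref{lem:one}. For $d>8$, give $v$ the weight $(d-8)/16$ and all other vertices the weight $0$. In an $8$-successor containing $v$, the distance from $v$ to the row is at least $d-8$. By induction and Lemma~\ref{lem:one}, all $8$-successors are rich, and Lemma~\ref{lem:key} applies.
\end{proof}

A \emph{sweep} is a sequence $(D_0,R_0),(D_1,R_1),\dots$ in which each pair is an $8$-successor of the previous one. Given $\Phi_0\subseteq V(D_0)$ and $\lambda\ge8$, let $\Psi_i$ be the set of vertices of $\Phi_i$ within distance $\lambda$ of $R_i$ in $D_i$, and let $\Phi_{i+1}:=(\Phi_i-\Psi_i)\cap V(D_{i+1})$.

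\begin{lemma}\label{lem:sweep}
Let $w(D_0)<\infty$ and $M>0$. Suppose that, in every sweep starting at $(D_0,R_0)$, we have $|\Psi_i|\le M$ whenever $w(D_i)<\infty$. Then $|\Phi_0|\le2jM$.
\end{lemma}
\begin{proof}
We show that $w(D_i)\ge|\Phi_i|/(2M)+\frac12$ in every sweep, by induction on the number of edges of $D_i$. We may assume that $w(D_i)<\infty$. Put the weight $1/(2M)$ on each vertex of $\Phi_i-\Psi_i$. Every $8$-successor continues the sweep and is rich by induction. Lemma~\ref{lem:key} gives $w(D_i)\ge(|\Phi_i|-M)/(2M)+1$, as required.
\end{proof}

A set of vertices is \emph{scattered} if its pairwise distances exceed $48$.

\begin{lemma}\label{lem:strip}
Let $D$ be a patch with $w(D)<\infty$, let $R$ be a row, and let $Q$ be the rest of the outer cycle. Let $\Phi$ be a scattered set of vertices at distance more than $4$ from $R$.
\begin{itemize}
\item[(a)] If every vertex of $\Phi$ is within distance $24$ of both $R$ and $Q$, then $|\Phi|=O(j^2)$.
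\item[(b)] If every vertex of $\Phi$ is within distance $16$ of $Q$, then $|\Phi|=O(j^3)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $v\in\Phi$ choose a path $P_v$ of $\Gamma(D)$ from $R$ to $Q$ that stays within distance $24$ of $v$ and meets the outer cycle only at its ends. These paths are disjoint curves across the disc. So they are linearly ordered, and a path of $\Gamma(D)$ joining two of them meets all those in between.

We may assume that $|\Phi|\ge2$. Then $t\ne x$, and the outer path from $y$ through $x'$ to $t$ is a row. A path from $x$ to this row meets every $P_v$ that ends on $yQt'$. By Lemma~\ref{lem:radius} there are at most $\rho+1$ such $v$, and we discard them. All remaining paths end on $x'Qy-y$.

Let $Z$ be a pocket of $V(K)$. The union of $Z$ and the interior of its path $aRb$ avoids $x'Qy$ and has at most four neighbors. A face with vertices both inside and outside this union contains one of these neighbors. So every vertex of $\Phi\cap Z$ is within distance $24$ of one of them, and $|\Phi\cap Z|\le4$. Give each vertex of $\Phi$ the weight $\frac18$. Then all minor pieces have weight at most $\frac12$, and are rich by Lemma~\ref{lem:one}. By Lemma~\ref{lem:add}(a), all but $8j+4$ vertices of $\Phi$ lie in the proper blocks of $K$.

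There are fewer than $j$ such blocks. Each has a row that is a single vertex or the path $yQt^*$, and lies within distance $\rho$ of this row. In the first case, the paths $P_v$ of its vertices in $\Phi$ have pairwise distances at most $2\rho+48$. In the second case, they are within distance $\rho+24$ of $yQt'$. In either case their linear order shows that there are only $O(j)$ of them.

(b) Consider sweeps from $(D,R)$ with $\Phi_0=\Phi$ and $\lambda=24$. For $i\ge1$, every vertex of $\Phi_i$ has distance more than $16$ from $R_i$ by (S1), and at most $16$ from the outer cycle of $D_i$ by (S2). So (a) applies to $\Psi_i$ whenever $w(D_i)<\infty$. It also applies to $\Psi_0$. Now use Lemma~\ref{lem:sweep} with $M=O(j^2)$.
\end{proof}

\section{Cycle Spectra of 4-Connected Planar Graphs}\label{sec:cycles}

After an overview in Section~\ref{sec:overview}, we show in Sections~\ref{sec:faces} and~\ref{sec:degrees} that a graph which lacks a long cycle length has short faces and small degrees. Theorem~\ref{thm:main} is proved in Section~\ref{sec:final}.

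\subsection{An Overview}\label{sec:overview}

Let $G$ be a $4$-connected planar graph on $n$ vertices. Bondy~\cite{Bondy} conjectured that $G$ lacks at most one of the cycle lengths $3,\dots,n$. Malkevitch~\cite{Malkevitch} conjectured that it lacks none if it has a $4$-cycle. The connectivity matters here: Choudum~\cite{Choudum} showed that any length $k\ge7$ can be absent from a $4$-regular $3$-connected planar hamiltonian graph.

The lengths $3$, $5$ and $6$ follow from the minimum degree alone~\cite{Wang,Fijavz}. Lo~\cite{Lo} obtained the lengths $\lfloor n/2\rfloor,\dots,\lceil n/2\rceil+3$ from subtrees of the dual tree inside one Hamilton cycle. Mohar and Shantanam (see~\cite{LoZ}) gave linear lower bounds on the number of cycle lengths, which do not specify the lengths. Long intervals of lengths are known for special classes, such as triangulations~\cite{Hakimi} and contraction-critically $4$-connected planar graphs~\cite{LoSchmidt}.

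The length $n$ is due to Tutte~\cite{Tutte}, $n-1$ to Nelson (see~\cite{Thomassen}), $n-2$ to Thomas and Yu~\cite{ThomasYu}, and $n-3$ to Sanders~\cite{Sanders}. Using contractible edges as well as Tutte paths, Chen, Fan and Yu~\cite{CFY} reached $n-4$, $n-5$ and $n-6$, and Cui, Hu and Wang~\cite{Cui} reached $n-7$. We know of no later improvement; see~\cite{Xu} for a recent account. Our proof differs from these in that the omitted vertices are chosen one by one while the path is being built.

\subsection{Large Faces}\label{sec:faces}

We begin with two consequences of Lemma~\ref{lem:one}. If $xy$ is an edge on the outer face of $G$, then $G-xy$ is a patch without flaps. So $G$ has cycles of lengths $n$ and $n-1$. If $X$ is a nonempty set of outer vertices and $G-X$ is $3$-connected, then $G-X$ is a patch with any two consecutive outer vertices as ends. So $G-X$ is hamiltonian.

From now on we make the following assumption.

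\medskip\noindent\textbf{Assumption ($\Omega$).} There is $i\in\{0,\dots,j\}$ such that $G$ has no cycle of length $n-i$.\medskip

Let $u$ be a face or a vertex of $G$. If $u$ is a face, make it the outer face, put $D_u:=G$, and let $A_u$ be its vertex set. If $u$ is a vertex, make it an outer vertex, put $D_u:=G-u$, and let $A_u$ be its set of neighbors. Let $C$ be the outer cycle of $D_u$.

A \emph{fan} for $u$ consists of a node $z$ of $\Gamma(D_u)$ and of nontrivial paths of $\Gamma(D_u)$ from $z$ to $A_u$ that are disjoint apart from $z$. We call these paths \emph{spokes}, and denote their ends by $e_1,\dots,e_m$ in cyclic order on $C$. The spokes extend to internally disjoint curves from $z$ to $u$. Therefore:
\begin{itemize}
\item[($\dagger$)] A path of $\Gamma(D_u)-z$ whose ends lie on spokes or on $C$ meets all spokes between its ends, in one of the two cyclic directions.
\end{itemize}

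\begin{lemma}\label{lem:face}
Let $u$ be a face. Then no $j$ vertices of $A_u$ have pairwise distances at least $8$ in $D_u$, and every fan for $u$ has $O(j^2)$ spokes.
\end{lemma}
\begin{proof}
Suppose that there are $j$ such vertices, and let $X$ be a nonempty subset of them. If $G-X$ is not $3$-connected, then $G$ has an inclusion-minimal vertex cut with at most two vertices outside $X$, and hence with at least two in $X$. Such a cut is the set of vertices on a cycle of the vertex--face incidence graph. The cycle passes through $u$ at most once, so it contains a path of length at most $6$ that avoids $u$ and joins two vertices of $X$. This is impossible. So $G-X$ is hamiltonian for every $X$, contrary to ($\Omega$).

Now consider a fan with $m\ge8(j+1)$ spokes, and its ends $e_8,e_{16},\dots,e_{8(j+1)}$. By ($\dagger$), every path of length less than $8$ between two of them passes through $z$. At most one of them is within distance $2$ of $z$, as two would give a cut of at most three vertices. By the first part, one of them, say $v$, has distance exactly $3$ from $z$. So $z$ is a face, and $\Gamma(D_u)$ contains a path $v,f,a,z$.

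Delete $v$, and split the vertex $a$ into two vertices $x,y$ along the curve $f,a,z$. In the resulting plane graph $G'$, the faces $f$ and $z$ are part of the outer face. The vertices $x$ and $y$ have disjoint nonempty sets of neighbors in the $2$-connected graph $G-v-a$. So every vertex lies on an $x$--$y$ path, and each such path has at least two interior vertices. Condition~\eqref{eq:I} follows from $4$-connectivity, and $G'$ is a chain. A flap would have at most three neighbors in $G$. It would then contain all vertices of $G-v-a$ but at most one, and would meet every $x$--$y$ path. So $G'$ has no flap.

A path of deficiency $i$ in $G'$ gives a cycle of length $n-1-i$ in $G$, so $w(G')<\infty$ by ($\Omega$). Hence $G'$ has fewer than $j$ proper blocks. Each lies within distance $\rho$ of one vertex by Lemma~\ref{lem:radius}, and contains $O(j)$ ends of spokes by ($\dagger$). Every end other than $v$ and $a$ has degree at least $3$ in $G'$, and so lies in a proper block. Thus $m=O(j^2)$.
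\end{proof}

\subsection{Vertices of Large Degree}\label{sec:degrees}

\begin{lemma}\label{lem:vertex}
Every fan for a vertex $u$ has $O(j^2)$ spokes.
\end{lemma}
\begin{proof}
Suppose that $m/j^2$ exceeds a sufficiently large constant. If $z\in V(C)$, number the spokes so that $z$ lies between $e_m$ and $e_1$. Put $x:=e_1$ and $y:=e_{\lfloor m/2\rfloor}$. By $4$-connectivity, $x$ and $y$ are not adjacent, and $D_0:=G-u$ is a patch without flaps. Its $x$--$y$ paths close to cycles through $u$, so $w(D_0)<\infty$.

The \emph{level} of a node is its distance from $x$ in $\Gamma(D_0)-z$. Let $C_0$ be the subpath of $C$ from $e_{m-\rho-2}$ through $x$ to $e_{\rho+4}$, and put $C_1:=C-C_0$. By ($\dagger$), the vertices of $C_1$, and the nodes other than $z$ on the spoke to $y$, have level greater than $\rho+2$.

We remove rows until they reach $z$. More precisely, we construct patches $D_i$ with rows $R_i$ and with $y$ as an end, starting from $R_0:=\{x\}$, such that:
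\begin{itemize}
\item[(i)] $w(D_i)<\infty$, and $\Gamma(D_i)$ contains the spoke to $y$;
\item[(ii)] $z$ has distance at most $\rho-2i$ from $R_i$ in $D_i$;
\item[(iii)] every vertex of $R_i$ other than $z$ has level at most $2i$;
\item[(iv)] the outer cycle of $D_i$ without $R_i$ is a subpath of $C$ containing $C_1$.
\end{itemize}
For $i=0$, condition (ii) is Lemma~\ref{lem:radius}. Suppose that $z$ has distance at least $2$ from $R_i$, and form the chain $K$ for $(D_i,R_i)$. The vertices of the upper path other than $z$ have level at most $2i+2\le\rho$. So $t^*$ and the first end of the last block of $K$ lie on $C_0$. Let $D_{i+1}$ be this block, and let $R_{i+1}$ be its part of the reduced upper path. Then (iii) and (iv) hold, and $w(D_{i+1})<\infty$.

A node of $\Gamma(D_{i+1})$ that has lost one of its neighbors in $\Gamma(D_i)$ is a vertex of $R_{i+1}$ or a face at a virtual edge of $R_{i+1}$. So it is $z$ or has level at most $\rho+1$. Following the spoke from $y$, we see that all of it survives, which gives (i). Following a shortest path from $z$ to $R_i$ up to the first such node gives (ii), because no inner face of $D_{i+1}$ meets $R_i$.

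By (ii) we arrive at an index $i$ for which $z$ is a vertex of $R_i$ or a face meeting $R_i$. Form $K$ once more. Now $z$ is not a node of $\Gamma(K)$. The side $x'Qy$ of $K$ contains one of the two halves into which $y$ cuts $C_1$; call it $C_2$. The chain $K$ has fewer than $j$ proper blocks. Each lies within distance $\rho$ of a single vertex or of the path $yQt^*$, which meets $C_2$ only in $y$. By ($\dagger$), each contains only $O(j)$ of the ends of spokes on $C_2$. Hence $C_2$ has a subpath $P$ with $3j+10$ vertices that consists of bridges of $K$.

Every vertex of $P$ is on the upper path, and so lies on an inner face meeting $R_i$. By (iii) and the bound on the levels in $C_1$, this face is $z$ or contains $z$. If $z$ were a face, then $u$ and two nonconsecutive vertices of $P$ would form a cut. So $z$ is a vertex that shares an inner face with every vertex of $P$.

For each edge $vv'$ of $P$ we thus get a closed curve consisting of $vv'$ and of two arcs to $z$ through faces. It passes through only three vertices, so its side away from $u$ contains no vertex. It follows that an interior vertex of $P$ has no neighbors other than $u$, $z$ and its two neighbors on $P$. Since its degree is at least $4$, it is adjacent to $z$.

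Take a Hamilton cycle of $G-z$. It has only two edges at $u$, so it contains a subpath of $P$ formed by $j+2$ interior vertices of $P$. For $0\le h\le j$, replace a part of this subpath having $h$ interior vertices by a detour through $z$. This gives a cycle of length $n-h$, contrary to ($\Omega$).
\end{proof}

\begin{lemma}\label{lem:Delta}
All face lengths and degrees of $G$ are $O(j^{99})$.
\end{lemma}
\begin{proof}
Let $u$ be a face or a vertex, and let $v\in A_u$. In a breadth-first search tree of $\Gamma(D_u)$ rooted at $v$, keep only the paths to those vertices of $A_u$ that are within distance $48$ of $v$. The children of a node give the spokes of a fan, so every node has $O(j^2)$ children by Lemmas~\ref{lem:face} and~\ref{lem:vertex}. Hence only $O(j^{96})$ vertices of $A_u$ are within distance $48$ of $v$.

It remains to show that a scattered subset of $A_u$ has size $O(j^3)$. For a face this follows from Lemma~\ref{lem:face}. For a vertex, take two vertices $x,y$ of the subset as the ends of the patch $G-u$. This patch has no flap and has finite $w$. Apply Lemma~\ref{lem:strip}(b) to the row $\{x\}$ and the rest of the subset.
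\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

We show that ($\Omega$) bounds $n$ by a polynomial in $j$. Let $\Delta=O(j^{99})$ be the bound of Lemma~\ref{lem:Delta}, so that a ball of radius $48$ contains $O(\Delta^{48})$ nodes. Take an edge $xy$ on the outer face, and put $D_0:=G-xy$ and $R_0:=\{x\}$. Then $w(D_0)<\infty$. Let $\Phi_0$ be the set of vertices at distance more than $8$ from the outer cycle of $D_0$. We have $|\Phi_0|\ge n-O(\Delta^9)$.

Consider any sweep from $(D_0,R_0)$ with $\lambda=16$. By (S1) and induction, every vertex of $\Phi_i$ has distance more than $8$ from the outer cycle of $D_i$. Suppose that $w(D_i)<\infty$, and let $t$ be the last vertex of $R_i$. Only $O(\Delta^{16})$ vertices of $\Psi_i$ are within distance $16$ of $t$. If there are others, then $t$ is not an end, and the outer path from the other end to $t$ that avoids $R_i-t$ is a row. The rest of the outer cycle is $R_i-t$, and these other vertices are within distance $16$ of it. By Lemma~\ref{lem:strip}(b), every scattered set of them has size $O(j^3)$. Hence $|\Psi_i|=O(j^3\Delta^{48})$, and Lemma~\ref{lem:sweep} gives
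\[
n=O(j^4\Delta^{48})=O(j^{4756}).
\]

So there is a constant $A$ such that ($\Omega$) implies $n\le j^A$ for every $j\ge2$. Let $0<c<1/A$. If $\lfloor n^c\rfloor\ge2$, then ($\Omega$) fails for $j=\lfloor n^c\rfloor$, and $G$ has cycles of all lengths from $n-j$ to $n$. If $\lfloor n^c\rfloor=1$, only the lengths $n$ and $n-1$ are required, and they were found in Section~\ref{sec:faces}. \qed

\end{document}
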